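\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ua}{\underline{a}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eqv}{\leftrightarrow}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Th}{Th}

\title[Periodicity of Free Heyting Algebra Endomorphisms]
{Periodicity of Free Heyting Algebra Endomorphisms:\\
Two Variables and Exact Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Ruitenburg's Theorem, an endomorphism of a finitely generated free
Heyting algebra that moves a single generator is ultimately periodic,
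with period at most $2$. Ghilardi and Santocanale showed that this
fails for two generators and asked how to characterize or decide
ultimate periodicity. We prove that an endomorphism $\sigma$ moving
two generators, and fixing any number of others, is ultimately
periodic if and only if $\sigma^{N+12}=\sigma^N$, for an explicit $N$
linear in the size of $\sigma$. The same $N$ works for every finite
orbit, and the decision problem is PSPACE-complete. For any number $k$
of moved generators, we characterize ultimate periodicity by finitely
many substitutions without parameters or negation. We also show that
the possible periods are exactly the divisors of an explicit number
$P(k)=2,12,5040,\dots$. On $n$ generators the largest period is
$\exp((1+o(1))2^{n-1})$; the previous upper bound was $(2^n)!$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A substitution of the intuitionistic propositional calculus $(IPC)$,
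taken up to provable equivalence, is the same thing as a homomorphism
of free Heyting algebras. As in unification theory, it is useful to
separate the variables $\ux=x_1,\dots,x_k$ on which the substitution
acts from the \emph{parameters} $\uy$, which it leaves alone. We
therefore consider endomorphisms given by
\begin{equation}\label{eq:sigma}
 \sigma(x_i)=A_i(\ux,\uy)\quad(1\le i\le k),\qquad
 \sigma(y)=y\quad(y\in\uy),
\end{equation}
and we say that such a $\sigma$ \emph{moves $k$ variables}. Its
\emph{size} $m$ is the number of the variables $\ux,\uy$ plus the
number of distinct subformulae of the form $B\to C$ in
$A_1,\dots,A_k$. We call $\sigma$ \emph{ultimately periodic} if
$\sigma^{N+q}=\sigma^N$ for some $N\ge0$ and $q\ge1$. The least such
$N$ and $q$ are its \emph{index} and its \emph{period}.

Ruitenburg~\cite{Ru} proved that for $k=1$ one always has
\[
 \sigma^{N+2}=\sigma^N
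\]
for some $N$. His argument gives $N\le 2m+2$, see~\cite{GGS}, and has
been mechanized by Litak~\cite{Li}. One consequence is the
definability of fixpoints of monotone formulae~\cite{Ma,GGS}.

Ghilardi and Santocanale~\cite{GS} gave a semantic proof and began the
study of the case $k\ge2$. They found an endomorphism of the free
algebra on two generators which is not ultimately periodic, and they
gave the bound $(2^n)!$ for the period of an ultimately periodic
endomorphism on $n$ generators, parameters included. They asked for a
characterization of ultimate periodicity or a decision procedure for
it, noting that $k=1$ was the only known sufficient condition. They
also asked how far the bound on periods can be lowered.

Our main result, Theorem~\ref{thm:main}, solves the decision problem
for $k=2$: \emph{a substitution moving two variables, with arbitrary
parameters, is ultimately periodic if and only if}
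\begin{equation}\label{eq:main}
 \sigma^{N+12}=\sigma^N,\qquad N=2880\,m .
\end{equation}
More generally, whether or not $\sigma$ is ultimately periodic, every
pair of formulae has either an infinite orbit under $(A_1,A_2)$, or an
orbit with index at most $N$ and period dividing $12$. The number $12$
and the linear order of $N$ are optimal, and with three variables
finite orbits admit no bound in terms of $\sigma$.

For arbitrary $k$ we prove two further results. Firstly, \emph{$\sigma$
is ultimately periodic if and only if its germs are}
(Theorem~\ref{thm:germs}). The germs are finitely many substitutions
in at most $k$ variables, containing neither parameters nor $\bot$.
Ruitenburg's Theorem follows at once, and so does the ultimate
periodicity of monotone substitutions in any number of variables.
Secondly, \emph{the periods that occur are exactly the divisors of an
explicit number $P(k)$} (Theorem~\ref{thm:exact}). Thus the optimal
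bound depends on the moved variables only. When all $n$ generators are
counted, the logarithm of the largest period is asymptotic to
$2^{n-1}$ (Theorem~\ref{thm:asymptotic}), whereas
$\log((2^n)!)\sim n2^n\log2$.

\emph{Ranks} are our first tool. Following~\cite{GS}, we let $\sigma$
act on finite Kripke models and show that points become periodic in
order of increasing rank. Our rank counts variables and implicational
subformulae, an idea that comes from Ruitenburg's syntactic proof.

\emph{Extendable classes} of models, which are closed under adding a
root, are the second tool. They come from the theory of exact and
projective formulae~\cite{dJV,Gh}. Bezhanishvili and de
Jongh~\cite{BdJ} described the corresponding formulae in two
variables. We need a simpler relative of their description for the
language without $\bot$, and we prove it directly.

The paper is arranged as follows. Section~\ref{sec:classical} fixes
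notation and recalls the classical case. Section~\ref{sec:finite}
bounds periods over finite models. Germs and ranks are introduced in
Section~\ref{sec:ranks} and give the general characterization in
Section~\ref{sec:char}. After a study of positive formulae in
Section~\ref{sec:positive}, the main theorem is proved in
Section~\ref{sec:main}. Sections~\ref{sec:ladders}
and~\ref{sec:bounds} contain the lower bounds, and the last Section
says what is not settled here.

\section{Polynomial Maps and the Classical Case}\label{sec:classical}

\subsection{The algebraic setting}
Formulae are built from variables with $\top,\bot,\wedge,\vee,\to$. A
formula is \emph{positive} if it does not contain $\bot$. An equality
between formulae means provable equivalence in $IPC$.

Let $\sigma$ be as in~\eqref{eq:sigma}, with $k\ge1$. Given a Heyting
algebra $H$ and values in $H$ for the parameters, the $A_i$ define a
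\emph{polynomial map} $H^k\to H^k$. In particular, a tuple $\ua$ of $k$
formulae, which may contain the parameters and any other variables,
has the \emph{orbit}
\[
 \ua^0=\ua,\qquad a_i^{t+1}=A_i(\ua^t,\uy).
\]
If $\theta$ is the substitution that sends $\ux$ to $\ua$ and fixes
$\uy$, then $a_i^t=\theta\sigma^t(x_i)$. Hence $\sigma$ is ultimately
periodic if and only if the orbit of $\ux$ is finite.

\subsection{Models}
A \emph{model} is a finite nonempty poset together with a valuation of
the variables by upsets. Thus forcing is inherited upwards, contrary
to the convention of~\cite{GS}. We write $M\models C$ if every point
of $M$ forces $C$. A formula is provable if and only if it holds in
all models~\cite{CZ}. We write $M|D$ for the restriction of the order
and the valuation to a subset $D$. If $D$ is an upset, such as
$\up w=\{v\mid v\ge w\}$, then $M|D$ is a \emph{generated submodel} and
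its points force the same formulae as in $M$.

The \emph{colour} of a point $w$ is $c(w)=\{i\mid w\models x_i\}$. For
a substitution $\theta$, let $\theta^*M$ be the model on the same poset
in which a variable $z$ holds where $\theta(z)$ holds in $M$. Then
\[
 \theta^*M,w\models C\quad\text{iff}\quad M,w\models\theta(C),
\]
and $\theta^*$ commutes with restriction to upsets. An induction on
formulae gives the following \emph{locality principle}: the formulae
forced at $w$ are determined by the variables forced at $w$ and the set
of formulae forced at all $v>w$. The same holds with positive formulae
in place of formulae.

On a one-point model, $\sigma^*$ is a self-map of the set of $2^k$
colours. So in classical logic the index is at most $2^k-1$ and the
period divides $\lcm(1,\dots,2^k)$. This argument also applies to a
point above which nothing moves.

\begin{lemma}\label{lem:onepoint}
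Suppose that each $v>w$ has the same colour in all the models
$(\sigma^*)^tM$, $t\ge0$. If the colour of $w$ in $(\sigma^*)^tM$ is
eventually constant, then it is constant for $t\ge2^k-1$.
\end{lemma}

\begin{proof}
The successive colours of $w$ are obtained by iterating one self-map
of a set with $2^k$ elements.
\end{proof}

\section{Periods over Finite Models}\label{sec:finite}

For $d\ge d'\ge0$, let $b(d,d')=\sum_{j=d'}^{d}\binom dj$ be the number
of subsets of a $d$-element set having at least $d'$ elements. For a
prime $p$, put
\begin{equation}\label{eq:eps}
 \varepsilon_p(k)=\max_{k=d_0>d_1>\dots>d_\ell\ge0}\
 \sum_{i=1}^{\ell}\bigl\lfloor\log_p b(d_{i-1},d_i)\bigr\rfloor ,
 \qquad
 P(k)=\prod_p p^{\varepsilon_p(k)} .
\end{equation}
Since $b(d,d)=1$, allowing repetitions among the $d_i$ does not change
the maximum. We have $\varepsilon_p(k)\ge1$ exactly when $p\le2^k$; in
particular, $P(k)$ is even. The first values are
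\[
 P(1)=2,\qquad P(2)=12,\qquad P(3)=5040,\qquad P(4)=43243200 .
\]

Let $M$ be a \emph{periodic} model, meaning that $(\sigma^*)^tM=M$ for
some $t\ge1$. Write $c_t(w)$ for the colour of $w$ in $(\sigma^*)^tM$.
Let $\mu(w)=\min_t|c_t(w)|$, and let $\per(w)$ be the least period of
$M|\up w$ under $\sigma^*$. The number $q(w)=\lcm\{\per(v)\mid v>w\}$,
which is $1$ for maximal $w$, divides $\per(w)$. We write
$\per(w)=q(w)\,r(w)$.

\begin{lemma}\label{lem:ratio}
We have $r(w)\le b(k,\mu(w))$, and $r(w)\le b(\mu(v),\mu(w))$ for every
$v>w$.
\end{lemma}

\begin{proof}
Fix $t$. The models $(\sigma^*)^{t+jq(w)}(M|\up w)$, for
$0\le j<r(w)$, are distinct, and they agree at all points other than
$w$. So the colours $c_{t+jq(w)}(w)$ are $r(w)$ distinct sets with at
least $\mu(w)$ elements. This gives the first inequality. If $v>w$,
all these sets are contained in $c_t(v)$. Choosing $t$ with
$|c_t(v)|=\mu(v)$ gives the second.
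\end{proof}

\begin{proposition}\label{prop:period}
If $M$ is periodic, then $(\sigma^*)^{P(k)}M=M$.
\end{proposition}

\begin{proof}
Fix a prime $p$ and let $\nu(n)$ be the exponent of $p$ in $n$. We
show, by induction on $|\up w|$, that there is a sequence
$k=d_0\ge\dots\ge d_\ell=\mu(w)$ for which the sum in~\eqref{eq:eps} is
at least $\nu(\per(w))$. If $w$ is maximal, the sequence $k,\mu(w)$
works by Lemma~\ref{lem:ratio}. Otherwise choose $v>w$ with
$\nu(\per(v))=\nu(q(w))$. The same Lemma gives
\[
 \nu(\per(w))\le\nu(\per(v))
   +\bigl\lfloor\log_p b(\mu(v),\mu(w))\bigr\rfloor ,
\]
so we can append $\mu(w)$ to the sequence for $v$. Thus every
$\per(w)$ divides $P(k)$.
\end{proof}

\begin{corollary}\label{cor:cycles}
For every Heyting algebra $H$, the length of each cycle of a polynomial
map $H^k\to H^k$ divides $P(k)$.
\end{corollary}

\begin{proof}
For each $q\ge1$, Proposition~\ref{prop:period}, applied to generated
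submodels, shows that
\[
 \bigwedge_i(\sigma^q(x_i)\eqv x_i)\ \to\
 \bigwedge_i(\sigma^{P(k)}(x_i)\eqv x_i)
\]
holds in all models. This formula is therefore provable, hence valid
in $H$.
\end{proof}

\section{Germs and Ranks}\label{sec:ranks}

Put $P=P(k)$ and $\tau=\sigma^P$. Call a model $M$ \emph{stationary}
if $\tau^*M=M$. A finite poset carries finitely many valuations of
$\ux$, so by Proposition~\ref{prop:period} \emph{the sequence
$(\tau^*)^tM$ is eventually constant for every model $M$}. We have to
estimate how long this takes.

Let $B_i$ be the formula $\tau(x_i)$, written out by repeated
substitution. Let $\Sigma$ consist of $\ux$, $\uy$ and all the
subformulae of $B_1,\dots,B_k$. Every implication in $\Sigma$ has the
form $\sigma^j(B\to C)$, where $0\le j<P$ and $B\to C$ occurs in some
$A_i$. As $P\ge2$, the number $s$ of variables and implications in
$\Sigma$ satisfies
\begin{equation}\label{eq:s}
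 s+1\le Pm .
\end{equation}

The \emph{type} of a point of a stationary model is the set of formulae
of $\Sigma$ that it forces. A type $T$ is determined by the variables
and implications it contains. Moreover $x_i\in T$ if and only if
$B_i\in T$. We put $J=J_T=\{i\mid x_i\in T\}$ and write $\ux_J$ for the
corresponding variables.

For each $C\in T$ we define a positive formula $C^T$ in $\ux_J$:
\begin{itemize}
\item $x_i^T=x_i$, while $y^T=\top^T=\top$ for a parameter $y$;
\item $(B\wedge C)^T=B^T\wedge C^T$;
\item $(B\vee C)^T$ is the disjunction of the $E^T$ with
      $E\in\{B,C\}\cap T$;
\item $(B\to C)^T$ is $B^T\to C^T$ if $B\in T$ (in which case
      $C\in T$), and is $\top$ otherwise.
\end{itemize}
The \emph{germ} of $\sigma$ at $T$ is the substitution
\[
 \varphi_T(x_i)=B_i^T\qquad(i\in J).
\]

The germ describes the action of $\tau$ below a point of type $T$. To
make this precise, define a \emph{$T$-cut} of a model $M$ to be a
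partition of its points into an upset $U$ and a nonempty set $D$ such
that
\begin{enumerate}[(a)]
\item $M|U$ is stationary and forces all the formulae of $T$;
\item each point of $D$ lies below a point of $U$ whose type is
      exactly $T$;
\item each point of $D$ forces the parameters belonging to $T$.
\end{enumerate}
The \emph{lower part} $M_D$ of the cut is $M|D$, regarded as a model
over $\ux_J$.

\begin{lemma}\label{lem:cut}
Let $(U,D)$ be a $T$-cut of $M$. Then the points of $D$ have colours
contained in $J$, the pair $(U,D)$ is a $T$-cut of $\tau^*M$, and
$(\tau^*M)_D=\varphi_T^*(M_D)$.
\end{lemma}

\begin{proof}
By (b), no point of $D$ forces a formula of $\Sigma\setminus T$. This
gives the first claim. The second holds because $\tau^*$ changes
neither $M|U$ nor the parameters. For the third, we show by induction
on $C\in T$ that, for $w\in D$,
\[
 M,w\models C\quad\text{iff}\quad M_D,w\models C^T .
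\]
For parameters this is (c). The cases of $x_i$, $\top$ and $\wedge$ are
clear. So is the case of $\vee$, since a disjunct outside $T$ fails on
$D$. Let $B\to C\in T$. By (a), this formula holds on $U$. Hence $w$
forces it if and only if every $v\ge w$ \emph{in $D$} that forces $B$
also forces $C$. If $B\notin T$, this is vacuously true. If $B\in T$,
the induction hypothesis turns it into $M_D,w\models B^T\to C^T$. The
third claim is the case $C=B_i$, $i\in J$.
\end{proof}

\begin{lemma}\label{lem:realize}
For every type $T$, every model $K$ over $\ux_J$ is the lower part of a
$T$-cut of some model.
\end{lemma}

\begin{proof}
Fix a rooted stationary model $R$ whose root has type $T$, and place it
above all the points of $K$. On $K$, keep the valuation of $\ux_J$,
make the parameters in $T$ true, and make all other variables false.
The result is a model, and $(R,K)$ is a $T$-cut of it.
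\end{proof}

For a substitution $\varphi$ of positive formulae in $\ux_J$ for the
variables $\ux_J$, put
\[
 \delta_j=\varphi^j\Bigl(\bigwedge_{i\in J}x_i\Bigr).
\]
Thus $\delta_j$ holds at the points that have the full colour $J$ after
$j$ applications of $\varphi^*$. The formula $\delta_0$ implies every
positive formula in $\ux_J$, so $\vdash\delta_0\to\delta_1$. Applying
$\varphi^j$ gives $\vdash\delta_j\to\delta_{j+1}$ for all $j$. We say
that a model $K$ \emph{saturates in $e$ steps} if
$K\models\delta_j\to\delta_e$ for all $j$. For the lower part of a
$T$-cut, this always refers to $\varphi=\varphi_T$.

\begin{proposition}\label{prop:rank}
Let $M$ be a model, let $M_t=(\tau^*)^tM$, and let $e\ge0$. Suppose
that, for all $t$ and $T$, the lower part of every $T$-cut of a
generated submodel of $M_t$ saturates in $e$ steps. Then $M_L$ is
stationary for $L=Pm(2^k-1+e)$.
\end{proposition}

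\begin{proof}
Let $M_\infty$ be the eventual value of $M_t$, and let $T(w)$ be the
type of $w$ in $M_\infty$. The \emph{rank} of $w$ is the number of
variables and implications in $\Sigma\setminus T(w)$. It lies between
$0$ and $s$. If $v\ge w$, then $T(v)\supseteq T(w)$, and either the two
types are equal or $v$ has smaller rank. Say that $w$ is \emph{settled}
at time $t$ if $M_t$ and $M_\infty$ agree on $\up w$. A settled point
remains settled.

We prove by induction on $j$ that all points of rank less than $j$ are
settled at time $j(2^k-1+e)$. By~\eqref{eq:s}, the case $j=s+1$ gives
the Proposition. The case $j=0$ is vacuous. Assume the claim for $j$,
put $t_0=j(2^k-1+e)$, and let $w$ have rank $j$. Put $T=T(w)$ and
\[
 E=\{v\ge w\mid T(v)=T\}.
\]
The points of $\up w\setminus E$ are settled at time $t_0$. By
Lemma~\ref{lem:onepoint}, applied to $\tau$, the maximal points of $E$
are then settled at time $t_1=t_0+2^k-1$.

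Let $D$ be the set of non-maximal points of $E$, and let
$U=\up w\setminus D$. If $D$ is empty, $w$ is settled at time $t_1$.
Otherwise $(U,D)$ is a $T$-cut of $M_{t_1}|\up w$. Indeed, $U$ is an
upset of settled points whose types contain $T$, the maximal points of
$E$ witness (b), and (c) holds because the parameters have the same
values in $M_{t_1}$ as in $M_\infty$.

Let $K$ be the lower part of this cut. All points of $D$ have colour
$J$ in $M_\infty$, so Lemma~\ref{lem:cut} gives $K\models\delta_h$ for
large $h$. By hypothesis, $K\models\delta_e$. By the same Lemma, all
points of $D$ have colour $J$ in $M_{t_1+e}$. Hence $w$ is settled at
time $t_1+e=(j+1)(2^k-1+e)$.
\end{proof}

\section{A Characterization of Ultimate Periodicity}\label{sec:char}

\begin{theorem}\label{thm:germs}
For a substitution $\sigma$ of size $m$ moving $k$ variables, the
following are equivalent:
\begin{enumerate}[{\rm (i)}]
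\item $\sigma$ is ultimately periodic;
\item every germ of $\sigma$ is ultimately periodic;
\item there is $e$ such that $\delta_e=\delta_{e+1}$ for every germ of
      $\sigma$.
\end{enumerate}
If $e$ is as in {\rm (iii)}, then $\sigma^{N+P(k)}=\sigma^N$ for
$N=P(k)^2(2^k-1+e)\,m$.
\end{theorem}

\begin{proof}
Assume (i), so that $\tau^{h+q}=\tau^h$ for some $h$ and $q\ge1$. By
Lemmas~\ref{lem:cut} and~\ref{lem:realize}, we have
$(\varphi_T^*)^{h+q}K=(\varphi_T^*)^hK$ for every type $T$ and every
model $K$ over $\ux_J$. This gives (ii).

Under (ii), each sequence $(\delta_j)_j$ is increasing and ultimately
periodic, hence eventually constant. There are finitely many types, so
(iii) follows.

Under (iii), applying powers of the germ gives $\delta_j=\delta_e$ for
all $j\ge e$. So all lower parts saturate in $e$ steps, and
Proposition~\ref{prop:rank} gives $\tau^{L+1}=\tau^L$. This is the
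stated identity, with $N=PL$.
\end{proof}

Call $\sigma$ \emph{monotone} (\emph{antitone}) if all the polynomial
maps $H^k\to H^k$ that it defines preserve (reverse) the order. The
first case of the next Corollary is Ruitenburg's Theorem, with a larger
constant than his.

\begin{corollary}\label{cor:sufficient}
In each of the following cases, $\sigma$ is ultimately periodic, with
index at most $2(2^k-1)P(k)^2m$:
\begin{enumerate}[{\rm (i)}]
\item $k=1$;
\item every implication occurring in $A_1,\dots,A_k$ has a side in
      which none of the $\ux$ occurs;
\item $\sigma$ is monotone or antitone.
\end{enumerate}
\end{corollary}

\begin{proof}
We show that the truth of $B_i^T$ at a point depends only on the colour
of that point. Then $\varphi_T^*$ acts at each point by one self-map of
the power set of $J$. This map fixes $J$, so Theorem~\ref{thm:germs}
applies with $e=2^k-1$.

(i) A positive formula in one variable is equivalent to that variable
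or to $\top$.

(ii) The implications in $\Sigma$ inherit the hypothesis. If $C\in T$
contains none of the $\ux$, then $C^T=\top$. By induction, each $B_i^T$
is equivalent to a formula without implications.

(iii) Since $P$ is even, $\tau$ is monotone. In the construction of
Lemma~\ref{lem:realize}, enlarging the valuation of $K$ enlarges that
of $\ux$ and leaves the parameters unchanged. So, by
Lemma~\ref{lem:cut}, the truth set of $B_i^T$ depends monotonically on
the valuation. Let $K$ have root $w$, of colour $S$. On the same poset,
let $K^-$ give colour $S$ to all points, and let $K^+$ give colour $S$
to $w$ and colour $J$ to all other points. In both $K^-$ and $K^+$, the
root forces a positive formula if and only if that formula is
classically true under $S$. The valuation of $K$ lies between these
two, so the same is true of $B_i^T$ in $K$.
\end{proof}

\section{Positive Formulae in Two Variables}\label{sec:positive}

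In this Section all models are over $x_1,x_2$ and all formulae are
positive. We write the colours $\{1,2\},\{1\},\{2\},\emptyset$ as
$11,10,01,00$. Let $\Th(w)$ be the set of formulae forced at $w$, and
put
\[
 \Th^+(w)=\bigcap_{v>w}\Th(v),\qquad c^+(w)=\bigcap_{v>w}c(v).
\]
For maximal $w$, these are the set of all positive formulae and the
colour $11$. By locality, $c(w)$ and $\Th^+(w)$ determine $\Th(w)$.

Call $w$ \emph{critical} if $c(w)\ne c^+(w)$. The pair $(c(w),c^+(w))$
is then its \emph{pattern}. There are five possible patterns:
\[
 (10,11),\quad(00,10),\quad(01,11),\quad(00,01),\quad(00,11).
\]

A class $\cK$ of models is \emph{extendable} if it is closed under
generated submodels and, for all $K_1,\dots,K_r\in\cK$ with $r\ge1$, it
contains some model obtained by adding a new root to the disjoint union
of the $K_i$. We write $\Th(\cK)$ for the set of formulae that hold in
all members of $\cK$.

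\begin{lemma}\label{lem:patterns}
Let $\cK$ be extendable. If every pattern occurring in a model $K$
occurs in some member of $\cK$, then $K\models\Th(\cK)$.
\end{lemma}

\begin{proof}
We begin with two observations.

(1) \emph{If $c(w)\ne00$, then $\Th(w)$ depends only on $c(w)$.} A
point of colour $11$ forces every positive formula. A point of colour
$10$ forces $C$ if and only if it forces $C(\top,x_2)$. The latter
formula is equivalent to $x_2$ or to $\top$, and it is forced only in
the second case. The colour $01$ is symmetric.

(2) \emph{If $w$ is critical, then $\Th(w)$ depends only on its
pattern.} Here $c^+(w)\ne00$. So every $v>w$ has colour $11$ or
$c^+(w)$, and the colour $c^+(w)$ does occur if it differs from $11$.
By (1), $c^+(w)$ determines $\Th^+(w)$, and locality applies.

We now show, by induction on $|\up w|$, that every point $w$ of $K$
with $c(w)\ne11$ has a \emph{twin}, that is, a point $v$ of a member of
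$\cK$ with $\Th(v)=\Th(w)$. This proves the Lemma.

If $w$ is critical, it has a twin by (2). If $c(w)$ is $10$ or $01$,
take a point maximal among those of the same colour in $\up w$. It is
critical, and by (1) its twin is a twin of $w$.

There remains the case $c(w)=c^+(w)=00$. Let $w_1,\dots,w_r$ be the
points strictly above $w$ whose colour is not $11$; we have $r\ge1$.
They have twins $v_1,\dots,v_r$, which we may take to be the roots of
members $K_1,\dots,K_r$ of $\cK$. Some member of $\cK$ is obtained by
adding a root $v$ to the disjoint union of the $K_i$. Then
\[
 \Th^+(v)=\bigcap_i\Th(v_i)=\Th^+(w),\qquad
 c(v)\subseteq\bigcap_ic(v_i)=c^+(w)=00 .
\]
So $c(v)=c(w)$, and $v$ is a twin of $w$ by locality.
\end{proof}

\begin{corollary}\label{cor:eighteen}
For extendable $\cK$, the set $\Th(\cK)$ is determined by the patterns
occurring in $\cK$. There are at most $18$ sets of this form.
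\end{corollary}

\begin{proof}
The first claim is immediate from Lemma~\ref{lem:patterns}. If
$(00,10)$ occurs, then so does the colour $10$, and hence the pattern
$(10,11)$. Likewise, if $(00,01)$ occurs, then so does $(01,11)$. This
leaves $3\cdot3\cdot2$ sets of patterns.
\end{proof}

\begin{proposition}\label{prop:saturate}
Let $\varphi$ substitute positive formulae in $x_1,x_2$ for $x_1,x_2$.
\begin{enumerate}[{\rm (i)}]
\item If $\cK$ is extendable and, for some $e$, all its members
      saturate in $e$ steps, then they all saturate in $17$ steps.
\item If $\delta_e=\delta_{e+1}$ for some $e$, then
      $\delta_5=\delta_6$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The classes $\cK_j=\{(\varphi^*)^jK\mid K\in\cK\}$ are extendable,
because $\varphi^*$ commutes with restriction to upsets. Put
$\Theta_j=\Th(\cK_j)$. Then
\begin{equation}\label{eq:next}
 \Theta_{j+1}=\{C\mid\varphi(C)\in\Theta_j\},
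\end{equation}
so each $\Theta_j$ determines the next. By
Corollary~\ref{cor:eighteen}, two of $\Theta_0,\dots,\Theta_{18}$
coincide. Therefore every $\Theta_j$ with $j\ge17$ recurs infinitely
often.

Now $\delta_1\to\delta_0$ belongs to $\Theta_j$ if and only if
$\delta_{j+1}\to\delta_j$ holds throughout $\cK$. By hypothesis this is
so for all $j\ge e$. By recurrence it is so for all $j\ge17$.

(ii) Let $\cK$ be the class of all models. Then
$\cK_{j+1}\subseteq\cK_j$, so the corresponding sets of patterns
decrease. As there are five patterns, $\cK_j$ and $\cK_{j+1}$ have the
same patterns for some $j\le5$. By Corollary~\ref{cor:eighteen}
and~\eqref{eq:next}, $\Theta_j$ is constant for $j\ge5$. It contains
$\delta_1\to\delta_0$ for all $j\ge e$, hence also for $j=5$.
\end{proof}

\section{A Ruitenburg Theorem for Two Variables}\label{sec:main}

We now combine ranks with extendability.

\begin{theorem}\label{thm:main}
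Let $\sigma$ be a substitution of size $m$ moving two variables, with
any number of parameters, and let $N=2880\,m$.
\begin{enumerate}[{\rm (i)}]
\item The orbit of a pair $\ua$ of formulae is finite if and only if
      $\ua^{N+12}=\ua^N$.
\item The following are equivalent: $\sigma$ is ultimately periodic;
      $\sigma^{N+12}=\sigma^N$; every germ of $\sigma$ satisfies
      $\delta_5=\delta_6$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $P=12$ and $\tau=\sigma^{12}$. If $|J_T|\le1$, the germ at $T$
fixes its variable, if there is one, or sends it to $\top$. For such
germs $\delta_1=\delta_2$, so all models saturate in one step.

(i) Only one direction needs proof. Suppose that the orbit is finite.
By Corollary~\ref{cor:cycles}, there is $h$ with
$\ua^{12(h+1)}=\ua^{12h}$. Let $\theta$ send $\ux$ to $\ua$ and fix
$\uy$. Let $\cC_t$ be the class of the models $(\theta\tau^t)^*R$ over
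$\ux,\uy$, where $R$ ranges over all models for $\uy$ and the variables
of $\ua$. Each $\cC_t$ is closed under generated submodels, and
$\tau^*$ maps $\cC_t$ onto $\cC_{t+1}$. For $t\ge h$ the members of
$\cC_t$ are stationary.

Fix $t\ge0$ and a type $T$ with $J_T=\{1,2\}$. Let $\cK$ be the class
of the lower parts of all $T$-cuts of members of $\cC_t$. We claim that
$\cK$ is extendable.

Let $(U,D)$ be a $T$-cut of $M\in\cC_t$, and let $D'$ be a nonempty
upset of $D$. Then $U\cup D'$ is an upset of $M$, and $(U,D')$ is a
$T$-cut of $M|(U\cup D')\in\cC_t$. So $\cK$ is closed under generated
submodels.

Next, for $1\le i\le r$, let $(U_i,D_i)$ be a $T$-cut of
$(\theta\tau^t)^*R_i$. By (a) and (c), the parameters belonging to $T$
hold throughout each $R_i$. Form $R$ by adding to the disjoint union of
the $R_i$ a root $v$ which forces these parameters and no other
variable. Then
\[
 \Bigl(\,\bigcup_iU_i,\ \{v\}\cup\bigcup_iD_i\Bigr)
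\]
is a $T$-cut of $(\theta\tau^t)^*R$. Its lower part is the disjoint
union of the given lower parts with a new root. The claim follows.

If $M\in\cC_t$, then $(\tau^*)^hM$ is stationary. By
Lemma~\ref{lem:cut}, all members of $\cK$ therefore saturate in $h$
steps. By Proposition~\ref{prop:saturate}(i), they saturate in $17$
steps. Since $t$ and $T$ were arbitrary, Proposition~\ref{prop:rank}
applies to every member of $\cC_0$, with $e=17$. So all members of
$\cC_L$ are stationary for $L=12m(3+17)=240m$. This says that
$\ua^{12L+12}$ and $\ua^{12L}$ are equivalent in all models, and
$12L=N$.

(ii) The first equivalence is (i) for $\ua=\ux$. The second follows
from Theorem~\ref{thm:germs} and Proposition~\ref{prop:saturate}(ii).
\end{proof}

\begin{corollary}\label{cor:pspace}
For substitutions moving two variables, both ultimate periodicity and
the finiteness of a given orbit are decidable in polynomial space.
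\end{corollary}

\begin{proof}
Take fresh variables $z_i^t$ for $i=1,2$ and $0\le t\le N+12$. Let
$\Gamma$ be the conjunction of the formulae $z_i^0\eqv a_i$ and
$z_i^{t+1}\eqv A_i(z_1^t,z_2^t,\uy)$. Then $\ua^{N+12}=\ua^N$ if and
only if $\Gamma\to\bigwedge_i(z_i^{N+12}\eqv z_i^N)$ is provable. This
formula has polynomial length, and provability in $IPC$ is
PSPACE-complete~\cite{St}.
\end{proof}

Because it covers arbitrary orbits, Theorem~\ref{thm:main} can be
applied repeatedly. The \emph{dependency graph} of $\sigma$ has an edge
from $x_j$ to $x_i$ when $x_j$ occurs in $A_i$.

\begin{corollary}\label{cor:blocks}
Ultimate periodicity is decidable for substitutions moving any number
of variables, provided that each strongly connected component of the
dependency graph has at most two vertices.
\end{corollary}

\begin{proof}
We treat the components in topological order. Let $X$ be the union of
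those already treated, and suppose that we have found $t$ and $q\ge1$
such that $\sigma^{t+q}$ and $\sigma^t$ agree on $X$. Let $Z$ be the
next component, and write the tuple $\sigma^q(Z)$ as $G(Z,X,\uy)$. Then
\[
 \sigma^{t+(j+1)q}(Z)=G\bigl(\sigma^{t+jq}(Z),\sigma^t(X),\uy\bigr)
 \qquad(j\ge0).
\]
So the tuples $\sigma^{t+jq}(Z)$ form an orbit of a substitution which
moves at most two fresh variables and has $\ux,\uy$ as parameters.
Theorem~\ref{thm:main}(i) decides whether this orbit is finite. If it
is infinite, $\sigma$ is not ultimately periodic. Otherwise we obtain
new values of $t$ and $q$ that work for $X\cup Z$.
\end{proof}

\section{Ladders and Lower Bounds}\label{sec:ladders}

The Rieger--Nishimura ladder $\Lambda$ has the points $0,1,2,\dots$,
and the points strictly above $n$ are $0,\dots,n-2$. Let the variable
$y$ hold at $0$ only. We use two classical facts~\cite{Ni,CZ}: formulae
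in $y$ that define the same upset of $\Lambda$ are provably equivalent,
and every finite upset is defined by such a formula. We identify finite
upsets with their defining formulae.

Let $u_t=\{0,\dots,t-1\}$. The upset $u_{t+1}\to u_t$ consists of the
points $n$ with $t\notin\up n$, so it equals $u_t\cup\{t+1\}$. Hence
\begin{equation}\label{eq:ladder}
 u_{t+2}=u_{t+1}\vee(u_{t+1}\to u_t).
\end{equation}
Thus $(x_1,x_2)\mapsto(x_2,\,x_2\vee(x_2\to x_1))$ has an infinite
orbit. This is a variant of the counterexample of~\cite{GS}, which also
shifts a ladder.

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item The number $N$ in Theorem~\ref{thm:main} is optimal up to a
      constant factor.
\item There is a substitution moving three variables which has finite
      orbits of arbitrarily large index.
\item Both problems in Corollary~\ref{cor:pspace} are PSPACE-complete.
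\end{enumerate}
\end{proposition}

\begin{proof}
(i) One variable suffices; see~\cite{Ru,GGS} for examples of this kind.
Put $y_0=\bot$ and let
\[
 \sigma(x_1)=\bigvee_{i=1}^n\bigl(y_i\wedge(y_{i-1}\to x_1)\bigr),
 \qquad\sigma(x_2)=x_2 .
\]
This substitution has size $2n+2$ and is ultimately periodic. On a
chain $w_1>\dots>w_n$, let $y_i$ hold at $w_1,\dots,w_i$. The polynomial
map then sends $y_t$ to $y_{t+1}$ for $t<n$ and fixes $y_n$. So the
index is at least $n$.

(ii) Consider
\[
 (x_1,x_2,x_3)\longmapsto
 \bigl(x_2,\ x_3\wedge(x_2\vee(x_2\to x_1)),\ x_3\bigr).
\]
By~\eqref{eq:ladder}, for $n\ge1$ the $t$-th term of the orbit of
$(u_0,u_1,u_n)$ is $(u_{\min(t,n)},u_{\min(t+1,n)},u_n)$. This orbit is
finite and has index $n$.

(iii) We reduce provability of a formula $F(\uy)$ to ultimate
periodicity of
\[
 \sigma(x_1)=F\vee x_2,\qquad\sigma(x_2)=F\vee x_2\vee(x_2\to x_1).
\]
If $F$ is provable, then $\sigma^2=\sigma$. Otherwise let $R$ be a
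rooted model whose root does not force $F$. Place $R$ above the poset
$u_n$, on which we make all parameters false. Then $F$ fails on $u_n$.
By~\eqref{eq:ladder}, the polynomial map sends
$(R\cup u_t,R\cup u_{t+1})$ to $(R\cup u_{t+1},R\cup u_{t+2})$ whenever
$t+2\le n$. As $n$ is arbitrary, the powers of $\sigma$ are pairwise
distinct.
\end{proof}

\section{Optimal Bounds for Periods}\label{sec:bounds}

We return to an arbitrary $k$ and show that nothing was lost in
Section~\ref{sec:finite}.

\begin{theorem}\label{thm:exact}
The periods of the ultimately periodic substitutions moving $k$
variables are exactly the divisors of $P(k)$.
\end{theorem}

\begin{proof}
Every period divides $P=P(k)$, by Corollary~\ref{cor:cycles}. If
$\sigma$ has period $P$ and $q$ divides $P$, then $\sigma^{P/q}$ has
period $q$. So it is enough to realize $P$.

For a prime $p\le2^k$, choose $d_0>\dots>d_\ell$ attaining the maximum
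in~\eqref{eq:eps}. Let $r_i$ be the largest power of $p$ not exceeding
$b(d_{i-1},d_i)$, and put $q_i=r_1\cdots r_i$. Thus $q_0=1$ and
$q_\ell=p^{\varepsilon_p(k)}$. On a chain $w_1>\dots>w_\ell$ we define
colours $c_t(w_i)$, for $t\in\Z$, which depend only on $t\bmod q_i$ and
have at least $d_i$ elements. Start with the convention
$c_t(w_0)=\{1,\dots,k\}$. For each residue $t$ modulo $q_{i-1}$, the set
$c_t(w_{i-1})$ has at least $b(d_{i-1},d_i)\ge r_i$ subsets with at
least $d_i$ elements. Assign distinct such subsets, as colours of
$w_i$, to the $r_i$ residues modulo $q_i$ that reduce to $t$. By
induction, the colours $c_t(w_1),\dots,c_t(w_i)$ determine
$t\bmod q_i$.

On the disjoint union of these chains, over all $p\le2^k$, we obtain
valuations $V_t$ of $\ux$, for $t\in\Z/P\Z$, which are pairwise
distinct. Moreover, if $V_t$ and $V_{t'}$ agree on $\up w$, then so do
$V_{t+1}$ and $V_{t'+1}$. Take parameters $y_{t,i}$ and define
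\[
 \sigma(x_i)=\bigvee_{t\in\Z/P\Z}\Bigl(y_{t+1,i}\wedge
   \bigwedge_{j=1}^k(x_j\eqv y_{t,j})\Bigr).
\]
By Corollary~\ref{cor:sufficient}(ii), $\sigma$ is ultimately periodic.

Interpret $y_{t,i}$ by $V_t(x_i)$, and $\ux$ by $V_{t'}$. The disjunct
with index $t'$ defines $V_{t'+1}(x_i)$. If the disjunct with index $t$
holds at $w$, then $w\in V_{t+1}(x_i)$ and $V_t,V_{t'}$ agree on
$\up w$, so again $w\in V_{t'+1}(x_i)$. Thus $\sigma^*$ sends $V_{t'}$
to $V_{t'+1}$. The period of $\sigma$ is therefore a multiple of $P$,
hence equal to $P$.
\end{proof}

We next estimate $P(k)$. We use the prime number theorem in the forms
$\sum_{p\le z}\log p\sim z$ and $\log\lcm(1,\dots,z)\sim z$.

\begin{lemma}\label{lem:growth}
We have $p^{\varepsilon_p(k)}\le2^{k^2}$ for all $p$, and
$\varepsilon_p(k)\le1$ for $p>3^{k/2}$. Consequently
$\log P(k)\sim2^k$.
\end{lemma}

\begin{proof}
The sum in~\eqref{eq:eps} has at most $k$ terms, and each
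$b(d_{i-1},d_i)$ is at most $2^k$. This gives the first bound. Let
$p^2>3^k$, so that no term exceeds $1$. Suppose that the terms with
indexes $i<j$ are both nonzero, and put $d=d_i$. Then $p\le b(k,d)$ and
$p\le2^d$, whence
\[
 p^2\le2^d\,b(k,d)\le\sum_{h=0}^k\binom kh2^h=3^k,
\]
a contradiction. It follows that
$\log P(k)=\sum_{p\le2^k}\log p+O(k^23^{k/2})$.
\end{proof}

The construction in Theorem~\ref{thm:exact} uses many parameters. The
bound $(2^n)!$ of~\cite{GS} refers instead to the total number $n$ of
generators. In that setting the answer is as follows.

\begin{theorem}\label{thm:asymptotic}
Let $Q(n)$ be the largest period of an ultimately periodic endomorphism
of the free Heyting algebra on $n\ge2$ generators. Then $Q(n)$ divides
$P(n)$, we have $Q(n)\ge\lcm(1,\dots,2^{n-1}-1)$, and
\[
 \log Q(n)\sim2^{n-1}.
\]
\end{theorem}

\begin{proof}
Divisibility follows from Corollary~\ref{cor:cycles}.

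For the lower bound, let $k=n-1$ and keep one generator $y$ as a
parameter. For each $r$ with $1\le r<2^k$, choose distinct
\emph{proper} subsets $S_{r,t}$ of $\{1,\dots,k\}$, indexed by
$t\in\Z/r\Z$. Regard $r$ as a point of $\Lambda$. Let $G_i^{r,t}(y)$
define $\up r$ if $i\in S_{r,t}$, and $\up r\setminus\{r\}$ otherwise.
By Corollary~\ref{cor:sufficient}(ii), the substitution
\[
 \sigma(x_i)=\bigvee_{r,t}\Bigl(G_i^{r,t+1}\wedge
   \bigwedge_{j=1}^k(x_j\eqv G_j^{r,t})\Bigr)
\]
is ultimately periodic.

In the submodel $\up r$ of $\Lambda$, interpret each $x_j$ by
$G_j^{r,t}$. The disjunct with index $(r,t)$ then defines
$G_i^{r,t+1}$, which contains all points strictly above $r$. No other
disjunct holds at $r$. Indeed, the disjunct $(r',t')$ requires
$r\in\up r'$. If moreover $r'\ne r$, then $r$ forces all the
$G_j^{r',t'}$ but not all the $x_j$. If $r'=r$ and $t'\ne t$, then
$S_{r,t'}\ne S_{r,t}$. So $\sigma^*$ has a cycle of length $r$ for each
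$r<2^k$, and the lower bound follows.

For the upper bound, let $\sigma$ be ultimately periodic. Regard it as
moving $k=n$ variables, without parameters. In the notation of
Section~\ref{sec:finite}, its period is the least common multiple of
the numbers $\per(w)$, over all points of all periodic models. We claim
that at most two primes $p>2^{n-1}$ divide it.

Given such a $p$, choose a periodic model and a point $w$ maximal among
those with $p\mid\per(w)$. Then $p\mid r(w)$. If some $v>w$ had
$\mu(v)<n$, Lemma~\ref{lem:ratio} would give $r(w)\le2^{n-1}$. So all
$v>w$ have full colour at all times. Hence $\per(w)=r(w)\le2^n<2p$,
that is, $\per(w)=p$. All points of full colour force the same
formulae. By locality, the colour of $w$ therefore evolves under one of
two self-maps of the set of colours, according to whether $w$ is
maximal in the model or not. These two maps depend only on $\sigma$,
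and each has at most one cycle longer than $2^{n-1}$. This proves the
claim.

By Lemma~\ref{lem:growth}, we conclude that
\[
 \log Q(n)\le\sum_{p\le2^{n-1}}\log p+O(n^23^{n/2})=(1+o(1))\,2^{n-1}.
\]
The lower bound has the same asymptotic logarithm.
\end{proof}

\section{Conclusions and Open Problems}

With one moved variable every orbit is finite. With two, orbits may be
infinite, but the finite ones still obey a bound of Ruitenburg's kind:
the index is linear in the size of the substitution, and the period
divides a constant. With three, finite orbits have no bound in terms of
the substitution, although their periods still divide $P(3)$.

We have not determined the best constant in~\eqref{eq:main}. The value
$2880$ comes from passing to $\sigma^{12}$ both when counting ranks and
when counting steps, and it is far from the lower bound of
Proposition~\ref{prop:lower}(i). For $k\ge3$, Theorem~\ref{thm:germs}
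removes parameters and negation from the problem, but it is not a
decision procedure, and we claim none beyond
Corollary~\ref{cor:blocks}.

Corollary~\ref{cor:cycles} holds in every Heyting algebra. So $P(n)$
also replaces the bound $(2^n)!$ for the locally finite varieties
considered in~\cite{GS}. For Boolean algebras on $n$ generators, the
largest period is the largest order of a permutation of $2^n$ points.
By Landau's theorem~\cite{La}, its logarithm is asymptotic to
$\sqrt{n2^n\log2}$. We do not know which growth rates between this one
and $2^{n-1}$ occur for other varieties of Heyting algebras.

\end{document}
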